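\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\univ}{[\forall]}

\title{A Short Proof of the Exponential-Time Bound for\\
Coalgebraic Reasoning with Global Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kupke, Pattinson and Schr\"oder
that satisfiability under global assumptions in a coalgebraic modal
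logic is in \ExpTime{} whenever strict one-step satisfiability is. The
input determines an algebra $d\colon TB\to B$ on a set of bit vectors,
and the map that records truth values in a coalgebra $(X,\gamma)$ is the
unique solution of $f=d\circ Tf\circ\gamma$. Because it is a solution,
an elimination procedure loses no model. Because it is the only
solution, whatever survives elimination is a model. The same argument
covers nominals and the universal modality. We also verify the
hypothesis of the theorem for Presburger modal logic without using
results from integer programming.
\end{abstract}

\section{Introduction}

Many modal logics describe systems in which the successors of a state
carry multiplicities or probabilities, and allow formulae to do
arithmetic with these weights. Presburger modal logic~\cite{DL10} and
probabilistic modal logic with polynomial
inequalities~\cite{FHM90,KPS22} are typical examples. Coalgebraic logic
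treats such logics together by making the shape of the successor
structure a parameter, a set functor~$T$. In this setting, Kupke,
Pattinson and Schr\"oder~\cite{KPS15,KPS22} proved a transfer theorem.
If a single layer of modalities can be checked for satisfiability in
exponential time, in the so-called strict sense, then so can arbitrary
formulae under a global assumption.

We prove this theorem, in the same generality, from one observation.
The truth values of the $n$ modal subformulae of the input at a state
form a vector in $B=\{0,1\}^n$, the \emph{profile} of the state. This
profile is obtained from the profiles of the successors by a map
$d\colon TB\to B$ that does not depend on the model. Hence, in a
coalgebra $\gamma\colon X\to TX$, the map sending states to their
profiles solves the equation
\[
  f=d\circ Tf\circ\gamma .
\]
The equation is triangular in the $n$ coordinates of~$f$, so it has no
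other solution. To turn a set of profiles into a model, it therefore
suffices to choose for each of its members a $d$-preimage over that set.

The resulting algorithm is still an elimination procedure in the style
of Pratt~\cite{Pratt79}, and it asks the same kind of one-step questions
as the algorithm in~\cite{KPS22}. What becomes simpler is its
justification. The proof in~\cite{KPS22} introduces a closure and its
propositionally consistent types, shows that a functional on sets of
types is monotone, and identifies its greatest fixpoint by a soundness
lemma and a combined existence and truth lemma. We need no closure, no
consistency conditions and no fixpoint theorem. Both directions of
correctness are read off the displayed equation, and all that remains of
the inductive truth lemma is the remark that the equation is triangular.
Nominals and the universal modality just add further rows to the
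triangular system.

\paragraph{Organization}
Sections~\ref{sec:logic} and~\ref{sec:oss} fix the definitions and
treat the two arithmetic examples. Section~\ref{sec:elim} contains the
entire proof of the main result, Theorem~\ref{thm:main}, and uses only
the definitions. Section~\ref{sec:nominals} adds nominals and the
universal modality.

\paragraph{Related Work}
The complexity bounds proved here are due to Kupke, Pattinson and
Schr\"oder~\cite{KPS15,KPS22}. Coalgebras on finite sets of types were
constructed earlier by Schr\"oder~\cite{Schroder07}. Hausmann and
Schr\"oder~\cite{HS24} obtain an analogous bound for coalgebraic
$\mu$-calculi, assuming monotone modalities and using parity automata
and games. Lu and Tan~\cite{LT24} give an elimination algorithm for a
guarded two-variable logic with Presburger constraints.

An algebra in which the above equation has a unique solution for every
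coalgebra is called \emph{corecursive}~\cite{CUV09}. The closest
precedent for our argument is due to Levy~\cite{Levy15}, who shows that
modal theories form a corecursive algebra and obtains final coalgebras
from a coinductively defined part of it. We apply that idea to a finite
algebra, whose structure map need not be injective, and compute the
corresponding part by one-step queries. We know of no earlier proof of
the complexity bound along these lines.

For Presburger constraints, both \cite{KPS22} and~\cite{LT24} rely on
the bounds of Eisenbrand and Shmonin~\cite{ES06} and
Papadimitriou~\cite{Papa81} on solutions of integer programs. We use
instead the familiar technique of reading binary digits with a finite
automaton~\cite{WB95,Klaedtke04}. This gives the \ExpTime{} bound on
one-step satisfiability that the theorem requires, though not the
sharper NP bound shown in~\cite{KPS22}.

\section{Coalgebraic Logic}\label{sec:logic}

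We use the standard framework~\cite{CKPSV11}. Fix a set $\Lambda$ of
modal operators with finite arities, encoded as strings. Formulae are
given by
\[
  \rho::=\bot\mid\neg\rho\mid\rho\land\rho\mid
  \hearts(\rho_1,\dots,\rho_k)\qquad(\hearts\in\Lambda\text{ of arity }k).
\]
Propositional atoms count as nullary operators. The size $|\rho|$
includes the lengths of the encodings of the operators, with numbers
written in binary.

Fix also a functor $T\colon\mathsf{Set}\to\mathsf{Set}$ and, for each
$k$-ary $\hearts\in\Lambda$, a \emph{predicate lifting}. This is a
family of maps $\Sem{\hearts}_X\colon(\Pow X)^k\to\Pow(TX)$ that is
\emph{natural}: for $f\colon X\to Y$, $t\in TX$ and
$A_1,\dots,A_k\subseteq Y$,
\[
  Tf(t)\in\Sem{\hearts}_Y(A_1,\dots,A_k)\iff
  t\in\Sem{\hearts}_X(f^{-1}[A_1],\dots,f^{-1}[A_k]).
\]
Nothing else is assumed of $T$ or of the liftings. We refer to all these
data as the logic~$\Lambda$.

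A \emph{coalgebra} $(X,\gamma)$ is a set $X$ of states with a map
$\gamma\colon X\to TX$. In a given coalgebra, each formula $\rho$ has an
extension $\Sem{\rho}\subseteq X$, the set of states at which it holds.
Boolean connectives have their usual meaning, and
\[
  x\in\Sem{\hearts(\rho_1,\dots,\rho_k)}\iff
  \gamma(x)\in\Sem{\hearts}_X(\Sem{\rho_1},\dots,\Sem{\rho_k}).
\]

\begin{definition}[Global assumptions]
A \emph{$\psi$-model} is a coalgebra in which $\psi$ holds at every
state. A formula $\phi_0$ is \emph{$\psi$-satisfiable} if it holds at
some state of some $\psi$-model. \emph{Satisfiability under global
assumptions} is the problem of deciding this on input $(\psi,\phi_0)$.
\end{definition}

In both examples below, an element of $TX$ is a weight function $\mu$
on~$X$. We write $\mu(A)=\sum_{x\in A}\mu(x)$, and put
$Tf(\mu)(y)=\mu(f^{-1}[\{y\}])$.

\subsection{Presburger Modal Logic}

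Here $TX$ consists of the finitely supported maps
$\mu\colon X\to\mathbb N$. Modal formulae have the form
$\sum_j u_j\,\sharp\rho_j\sim c$, where $u_j,c\in\mathbb Z$ and $\sim$
is one of $<$, $>$, $=$, or congruence $\equiv_k$ modulo some $k\ge1$.
The lifting maps $(A_j)_j$ to the set of all $\mu$ with
$\sum_j u_j\,\mu(A_j)\sim c$.

\subsection{Probabilistic Modal Logic with Polynomial Inequalities}

Here $TX$ consists of the maps $\mu\colon X\to[0,1]$ with $\mu(X)\le1$.
Modal formulae have the form $q(w(\rho_1),\dots,w(\rho_k))\ge0$, where
$q$ is a polynomial with rational coefficients. The lifting maps
$(A_j)_j$ to the set of all $\mu$ with
$q(\mu(A_1),\dots,\mu(A_k))\ge0$.

\section{One-Step Satisfiability}\label{sec:oss}

The hypothesis of the theorem concerns one layer of modalities. The
following is the definition from~\cite{KPS22}, written out for all
arities and with the propositional constraint identified with its set of
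satisfying valuations.

\begin{definition}[One-step satisfiability]
A \emph{one-step pair} $(\phi,\eta)$ has two components. The first is a
conjunction $\phi$ of literals $\hearts(a_1,\dots,a_k)$ and
$\neg\hearts(a_1,\dots,a_k)$, whose arguments are propositional
variables, none occurring twice in~$\phi$. The second is a set
$\eta\subseteq\{0,1\}^V$ of valuations of the set $V$ of these
variables, given as a bit vector.

The pair is \emph{satisfiable} if there are a set $X$, a map
$\tau\colon V\to\Pow X$ and an element $t\in TX$ such that
\begin{enumerate}
\item $\tau$ \emph{respects} $\eta$: for each $x\in X$, the valuation
  that makes $a$ true iff $x\in\tau(a)$ belongs to~$\eta$; and
\item $t$ \emph{satisfies} $\phi$, where $\hearts(a_1,\dots,a_k)$ is read
  as $t\in\Sem{\hearts}_X(\tau(a_1),\dots,\tau(a_k))$.
\end{enumerate}
\emph{Strict one-step satisfiability is in \ExpTime{}} if this can be
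decided in time exponential in a polynomial of $|\phi|$ alone.
\end{definition}

The next proposition serves only to apply the theorem to the examples.

\begin{proposition}\label{prop:examples}
Strict one-step satisfiability is in \ExpTime{} for Presburger modal
logic and for probabilistic modal logic with polynomial inequalities.
\end{proposition}

\begin{proof}
In both logics, whether $\mu$ satisfies $\phi$ depends only on the total
weight $m_\kappa$ of the points with valuation $\kappa$, for
$\kappa\in\eta$. So we may take $X=\eta$ and look for these weights.

\emph{Presburger modal logic.} Let the $i$-th of the $\ell$ literals of
$\phi$ be $\sum_j u_{ij}\,\sharp a_{ij}\sim_i c_i$ or its negation.
Define $g_\kappa\in\mathbb Z^\ell$ by
$(g_\kappa)_i=\sum_j u_{ij}\,\kappa(a_{ij})$. The possible vectors of
left-hand sides are the sums $\sum_{\kappa\in\eta}m_\kappa g_\kappa$
with $m_\kappa\in\mathbb N$. Let $P$ be the set of those sums in which
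all $m_\kappa$ are $0$ or~$1$. Writing the $m_\kappa$ in binary shows
that the possible vectors are exactly those reachable from $0$ by steps
\[
  z\mapsto 2z+p\qquad(p\in P).
\]
Put $K=2^{|V|}\sum_{i,j}|u_{ij}|+\sum_i|c_i|$. Then $K=2^{O(|\phi|)}$
and $P\subseteq[-K,K]^\ell$. Thus $P$ can be computed in exponential
time, by starting from $\{0\}$ and replacing $P$ by $P\cup(P+g_\kappa)$
for each $\kappa\in\eta$ in turn.

Now record coordinate $i$ of $z$ only modulo $k$ if $\sim_i$ is
$\equiv_k$. In every other coordinate, merge all values above $K$ into
one value, and likewise all values below $-K$. This preserves the truth
of the literals. It is also compatible with the steps, since $z_i>K$
implies $2z_i+p_i>K$, and symmetrically below $-K$. What remains is
reachability in a graph with $2^{O(|\phi|^2)}$ vertices.

\emph{Probabilistic modal logic} (as in \cite{FHM90,KPS22}). The
possible vectors $(\mu(\tau(a)))_{a\in V}$ form the convex hull of
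$\eta\cup\{0\}$ in $\mathbb R^V$. By Carath\'eodory's theorem, each is a
convex combination of $|V|+1$ points of $\eta\cup\{0\}$. Try all of the
at most $2^{|V|(|V|+1)}$ choices of points. For each choice, the
existence of coefficients satisfying $\phi$ is an existential sentence
over the ordered field of reals, of size polynomial in $|\phi|$ (binary
exponents are removed by repeated squaring). The truth of such sentences
is decidable in polynomial space~\cite{Canny88}, hence in exponential
time.
\end{proof}

\section{Profile Elimination}\label{sec:elim}

Fix an input $(\psi,\phi_0)$ of size $N$. List the subformulae of $\psi$
and $\phi_0$ that begin with a modal operator as
\[
  \theta_i=\hearts_i(\rho_{i1},\dots,\rho_{ik_i})\qquad(i=1,\dots,n),
\]
in order of nondecreasing size, and put $B=\{0,1\}^n$. Every subformula
$\rho$ of the input is a Boolean combination of the $\theta_i$, so it
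has a truth table $\hat\rho\subseteq B$. The \emph{truth map}
$v\colon X\to B$ of a coalgebra is given by $v(x)_i=1$ iff
$x\in\Sem{\theta_i}$. Thus
\begin{equation}\label{eq:table}
  \Sem{\rho}=v^{-1}[\hat\rho].
\end{equation}
Define $d\colon TB\to B$ by $d(t)_i=1$ iff
$t\in\Sem{\hearts_i}_B(\hat\rho_{i1},\dots,\hat\rho_{ik_i})$. By
naturality, for all $f\colon X\to B$ and $t\in TX$,
\begin{equation}\label{eq:d}
  d(Tf(t))_i=1\iff
  t\in\Sem{\hearts_i}_X(f^{-1}[\hat\rho_{i1}],\dots,f^{-1}[\hat\rho_{ik_i}]).
\end{equation}
For $S\subseteq B$, let $F(S)$ be the set of all vectors $d(Tf(t))$,
where $f\colon X\to B$ is any map with values in $S$ and $t\in TX$.
Every such $f$ factors through the inclusion $\iota\colon S\to B$, so
$F(S)$ is just the image of $d\circ T\iota$.

\begin{alg}\label{alg:elim}
Start with $S=\hat\psi$. While $S\not\subseteq F(S)$, replace $S$ by
$S\cap F(S)$. Accept iff the final set $S$ meets $\hat\phi_0$.
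\end{alg}

The algorithm never has to represent $d$, since membership in $F(S)$ is
a one-step question.

\begin{lemma}\label{lem:time}
If strict one-step satisfiability is in \ExpTime{}, then
Algorithm~\ref{alg:elim} can be run in exponential time.
\end{lemma}

\begin{proof}
Take distinct variables $a_{ij}$. For $b\in B$, let $\phi_b$ be the
conjunction of the literals $\hearts_i(a_{i1},\dots,a_{ik_i})$, negated
exactly when $b_i=0$. Each $c\in S$ induces the valuation that makes
$a_{ij}$ true iff $c\in\hat\rho_{ij}$; let $\eta_S$ be the set of these
valuations. A map $\tau$ respects $\eta_S$ iff it has the form
$\tau(a_{ij})=f^{-1}[\hat\rho_{ij}]$ for some $f$ with values in~$S$
(choose $f(x)\in S$ to induce the valuation of~$x$). For such $\tau$,
\eqref{eq:d} says that $t$ satisfies $\phi_b$ iff $d(Tf(t))=b$. Hence
$b\in F(S)$ iff $(\phi_b,\eta_S)$ is satisfiable.

So we compute $F(S)$ with $2^n$ queries, each with $|\phi_b|=O(N)$ and
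each written down in time $2^{O(N)}$. The loop runs at most $2^n$ times,
and $n\le N$.
\end{proof}

Correctness rests on the following lemma.

\begin{lemma}[Unique solution]\label{lem:unique}
The truth map of a coalgebra $(X,\gamma)$ is the unique map
$f\colon X\to B$ such that $f=d\circ Tf\circ\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, coordinate $i$ of the equation says that, for all $x$,
\[
  f(x)_i=1\iff\gamma(x)\in
  \Sem{\hearts_i}_X(f^{-1}[\hat\rho_{i1}],\dots,f^{-1}[\hat\rho_{ik_i}]).
\]
For $f=v$ this is, by \eqref{eq:table}, the semantic clause for
$\theta_i$. The $\rho_{ij}$ are smaller than $\theta_i$, so the
right-hand side involves only the coordinates of $f$ before~$i$. The
equation therefore determines the coordinates of $f$ one after another.
\end{proof}

\begin{theorem}[Kupke, Pattinson and Schr\"oder]\label{thm:main}
Every coalgebraic modal logic whose strict one-step satisfiability
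problem is in \ExpTime{} has an exponential-time decision procedure for
satisfiability under global assumptions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:time}, it suffices to show that
Algorithm~\ref{alg:elim} is correct.

Suppose that $\phi_0$ holds at a state $x$ of a $\psi$-model. The truth
map $v$ takes its values in $\hat\psi$. Whenever it takes its values in
$S$, it also takes them in $F(S)$, because $v=d\circ Tv\circ\gamma$. So
no value of $v$ is ever removed. In particular $v(x)\in\hat\phi_0$
survives, and the algorithm accepts.

Conversely, suppose that the algorithm accepts with final set $S$. Since
$S\subseteq F(S)$, we can choose for each $b\in S$ some $\gamma(b)\in TS$
with $d(T\iota(\gamma(b)))=b$. Then $\iota=d\circ T\iota\circ\gamma$, so
by uniqueness $\iota$ is the truth map of $(S,\gamma)$.
By~\eqref{eq:table}, $\Sem{\psi}=S\cap\hat\psi=S$ and
$\Sem{\phi_0}=S\cap\hat\phi_0\neq\emptyset$.
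\end{proof}

\begin{example}
By Proposition~\ref{prop:examples}, the theorem applies to Presburger
modal logic and to probabilistic modal logic with polynomial
inequalities.
\end{example}

\section{Nominals}\label{sec:nominals}

We now add nominals $o$ and satisfaction operators $@_o$, as in
coalgebraic hybrid logic~\cite{MPS09}, together with the universal
modality~$\univ$. A \emph{hybrid model} is a coalgebra $(X,\gamma)$ with
a state $\pi(o)\in X$ for each nominal~$o$. The formula $o$ holds only
at $\pi(o)$, the formula $\univ\chi$ holds iff $\chi$ holds at all
states, and $@_o\chi$ abbreviates $\univ(o\to\chi)$. A global assumption
$\psi$ can be added to the target formula as a conjunct $\univ\psi$, so
it suffices to decide satisfiability of one formula~$\phi_0$.

Let the list $\theta_1,\dots,\theta_n$, still ordered by size, also
include the nominals and the subformulae $\univ\chi$ of~$\phi_0$. Define
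$B$, $\hat\rho$ and $v$ as before. Let $I$ be the set of indices at which
$\theta_i$ begins with an operator from~$\Lambda$. The earlier
definition now gives a map $d\colon TB\to\{0,1\}^I$, and we let $F(S)$
consist of all $b\in B$ whose restriction $b|_I$ lies in the image of
$d\circ T\iota$. Write $S^*$ for the result of the loop in
Algorithm~\ref{alg:elim} when started at~$S$. The proof of
Lemma~\ref{lem:time}, with literals only for $i\in I$, computes $S^*$ in
exponential time under the same hypothesis.

The truth map of a hybrid model is the unique $f\colon X\to B$ such that
\begin{equation}\label{eq:hybrid}
\begin{aligned}
  f(x)|_I&=d(Tf(\gamma(x))),\\
  f(x)\in\hat o&\iff x=\pi(o),\\
  f(x)\in\widehat{\univ\chi}&\iff f[X]\subseteq\hat\chi
\end{aligned}
\end{equation}
for all states $x$ and all listed $o$ and $\univ\chi$. Indeed, as in
Lemma~\ref{lem:unique}, these are the semantic clauses for the
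$\theta_i$, and each determines one coordinate from the earlier ones.

\begin{definition}
A set $W\subseteq B$ is \emph{coherent} if
\begin{enumerate}
\item[(a)] $|W\cap\hat o|=1$ for every listed nominal $o$; and
\item[(b)] for every listed $\univ\chi$ and every $b\in W$, we have
  $b\in\widehat{\univ\chi}$ iff $W\subseteq\hat\chi$.
\end{enumerate}
We put $W^+=\{b\in B\mid W\cup\{b\}\text{ is coherent}\}$.
\end{definition}

\begin{lemma}\label{lem:hybrid}
The formula $\phi_0$ is satisfiable iff there is a coherent set $W$ of
at most $n+1$ vectors that meets $\hat\phi_0$ and satisfies
$W\subseteq(W^+)^*$.
\end{lemma}

\begin{proof}
Let $\phi_0$ hold at $x$ in a hybrid model. Let $W$ consist of the
values of $v$ at $x$, at $\pi(o)$ for each listed $o$, and at one
counterexample to each listed $\univ\chi$ that is false.
By~\eqref{eq:hybrid}, $W\cup\{v(y)\}$ is coherent for every state~$y$.
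Thus $W$ is coherent and $v$ takes its values in~$W^+$. By the first
line of~\eqref{eq:hybrid}, elimination never removes a value of~$v$, so
$W\subseteq(W^+)^*$.

Conversely, given $W$, put $S=(W^+)^*$, so that
$W\subseteq S\subseteq W^+$. We check that $S$ is coherent. For~(a), the
element of $W\cap\hat o$ is the only element of $W^+\cap\hat o$.
For~(b), apply coherence of $W\cup\{b\}$ to each $b\in S$. Since $W$ is
nonempty, all elements of $S$ agree on the coordinate of $\univ\chi$. If
this coordinate is $1$, then each $b\in S$ lies in $\hat\chi$. If it is
$0$, then already $W\not\subseteq\hat\chi$.

Since $S\subseteq F(S)$, we can choose $\gamma(b)\in TS$ with
$d(T\iota(\gamma(b)))=b|_I$ for each $b\in S$. Let $\pi(o)$ be the
element of $S\cap\hat o$ for listed $o$, and any element of $S$ for
other nominals. Then $\iota$ satisfies~\eqref{eq:hybrid}, so it is the
truth map, and $\phi_0$ holds at each element of $W\cap\hat\phi_0$.
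\end{proof}

There are at most $2^{n(n+1)}$ candidates $W$, and each can be tested in
exponential time. Enumerating them takes the place of guessing the true
universal subformulae and the types of the nominals in~\cite{KPS22}. We
obtain:

\begin{theorem}\label{thm:hybrid}
The conclusion of Theorem~\ref{thm:main} continues to hold, under the
same hypothesis, when the language is extended with nominals,
satisfaction operators and the universal modality.
\end{theorem}

\begin{rem}
The hybrid result in~\cite{KPS22} is phrased as \ExpTime{}-completeness.
The statement proved there and here is the upper bound. Hardness depends
on the logic: for $\Lambda=\emptyset$ and $TX$ a singleton, the problem
is in NP.
\end{rem}

\section{Conclusions}

The generic \ExpTime{} bound follows from two facts about one finite
algebra. Truth maps are the unique solutions of its recursion equation,
and the image of $TS$ in the algebra is computed by one-step queries.
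The model constructed has at most $2^n$ states, in the modal and in the
hybrid case. Our argument concerns worst-case complexity and starts from
all profiles at once. It does not replace the global caching algorithms
of~\cite{KPS22}, which are designed to avoid generating them all.

\begin{thebibliography}{99}

\bibitem{Canny88}
J.~Canny. Some algebraic and geometric computations in PSPACE.
In \emph{STOC 1988}, 460--467.

\bibitem{CUV09}
V.~Capretta, T.~Uustalu and V.~Vene. Corecursive algebras: a study of
general structured corecursion. In \emph{SBMF 2009}, LNCS 5902, 84--100.

\bibitem{CKPSV11}
C.~C\^{\i}rstea, A.~Kurz, D.~Pattinson, L.~Schr\"oder and Y.~Venema.
Modal logics are coalgebraic. \emph{Comput.\ J.} 54 (2011), 31--41.

\bibitem{DL10}
S.~Demri and D.~Lugiez. Complexity of modal logics with Presburger
constraints. \emph{J.\ Applied Logic} 8 (2010), 233--252.

\bibitem{ES06}
F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones.
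\emph{Oper.\ Res.\ Lett.} 34 (2006), 564--568.

\bibitem{FHM90}
R.~Fagin, J.~Halpern and N.~Megiddo. A logic for reasoning about
probabilities. \emph{Inform.\ Comput.} 87 (1990), 78--128.

\bibitem{HS24}
D.~Hausmann and L.~Schr\"oder. Coalgebraic satisfiability checking for
arithmetic $\mu$-calculi. \emph{Log.\ Methods Comput.\ Sci.} 20(3)
(2024), article~9. arXiv:2212.11055.

\bibitem{Klaedtke04}
F.~Klaedtke. On the automata size for Presburger arithmetic.
In \emph{LICS 2004}.

\bibitem{KPS15}
C.~Kupke, D.~Pattinson and L.~Schr\"oder. Reasoning with global
assumptions in arithmetic modal logics. In \emph{FCT 2015}, LNCS 9210,
367--380.

\bibitem{KPS22}
C.~Kupke, D.~Pattinson and L.~Schr\"oder. Coalgebraic reasoning with
global assumptions in arithmetic modal logics. \emph{ACM Trans.\
Comput.\ Log.} 23(2) (2022). arXiv:2009.00971.

\bibitem{Levy15}
P.~B.~Levy. Final coalgebras from corecursive algebras.
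In \emph{CALCO 2015}, LIPIcs 35, 221--237.

\bibitem{LT24}
C.-H.~Lu and T.~Tan. On two-variable guarded fragment logic with
expressive local Presburger constraints. \emph{Log.\ Methods Comput.\
Sci.} 20(3) (2024), article~16. arXiv:2206.13731.

\bibitem{MPS09}
R.~Myers, D.~Pattinson and L.~Schr\"oder. Coalgebraic hybrid logic.
In \emph{FoSSaCS 2009}, LNCS 5504, 137--151.

\bibitem{Papa81}
C.~Papadimitriou. On the complexity of integer programming.
\emph{J.\ ACM} 28 (1981), 765--768.

\bibitem{Pratt79}
V.~Pratt. Models of program logics. In \emph{FOCS 1979}, 115--122.

\bibitem{Schroder07}
L.~Schr\"oder. A finite model construction for coalgebraic modal logic.
\emph{J.\ Log.\ Algebr.\ Program.} 73 (2007), 97--110.

\bibitem{WB95}
P.~Wolper and B.~Boigelot. An automata-theoretic approach to Presburger
arithmetic constraints. In \emph{SAS 1995}, LNCS 983.

\end{thebibliography}

\end{document}
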